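# EXPONENTIALLY ACCURATE REDUCTION OF GOODNESS OF FIT TO UNIFORMITY ON COMPACT RIEMANNIAN MANIFOLDS

Claude

*Autonomous unpublished manuscript*

For any regular analytic parametric model on a compact Riemannian manifold, a transformation is constructed which turns $n$ observations into $(1-\varepsilon)n$ independent uniform observations, up to an error of order $e^{-cn}$ in total variation. Under every alternative, the output is, to the same accuracy and conditionally on a pilot sample, a random sample from an explicit distribution which retains a fraction $1-\varepsilon$ of the distance from the model. Thus every test of uniformity gives a test of goodness of fit. The exponential order of the error cannot be improved. The results are illustrated on the rotation group $SO(3)$.

**1. Introduction.** Tests of uniformity on spheres, rotation groups and other compact manifolds are numerous and well understood. Jupp [6] considered how they can be turned into tests of goodness of fit of parametric models, and did this for Giné's [4] Sobolev tests by weighting each observation by the reciprocal of the fitted density. Jupp and Kume [7] instead transformed the fitted distribution into the uniform one. In both approaches, as for composite kernel tests [9, 19], the null distribution generally depends on the model and on the unknown parameter, and has to be approximated afresh. The difficulty is present already on the line, where estimating the parameters destroys both the uniformity and the independence produced by the probability integral transform [2].

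Exact remedies, such as those of Durbin [3] and of O'Reilly and Quesenberry [17], rely on a sufficient statistic. In a curved exponential family, conditioning on this statistic forfeits all power against the enclosing full family. In most other models the statistic is the whole sample, and even the existence of similar tests is a delicate matter [12]. The general remedies are approximate. Khmaladze's transformations [10] make the weak limit of the empirical process distribution-free. Approximate ancillarity can be improved to higher polynomial orders [20]. The approximate co-sufficient sampling of Barber and Janson [1] calibrates arbitrary statistics by resampling, with error bounds that are polynomial in $1/n$. A reduction to uniformity that controls the null hypothesis and all alternatives at once was given by Goldreich [5], for simple hypotheses on finite sets.

This paper gives such a reduction for composite hypotheses. It applies to every regular analytic model, needs neither a sufficient statistic nor a group structure, and has exponentially small error. It sacrifices an arbitrarily small fraction of the sample and of the distance from the model. The proof rests on a result about the comparison of experiments: samples from one analytic family can be converted into samples from another, with exponentially small error, at any rate below the ratio of the Fisher informations. Section 2 recalls the transformation to uniformity of a known distribution. Section 3 gives the reduction, the properties of the resulting tests, and a proof that no faster order of error is possible in general. The rotation group is considered in Section 4.

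**2. Transformations to uniformity.** Let $M$ be a compact connected Riemannian manifold of positive dimension, with uniform probability measure $\mu$. Given a smooth positive probability density $f$, let $v$ solve $\operatorname{div}\operatorname{grad}v=f-1$. By the continuity equation, the flow of the time-dependent vector field
$$\frac{\operatorname{grad}v}{(1-t)f+t},\qquad 0\le t\le1,$$
carries $f\mu$ to $\{(1-t)f+t\}\mu$. Its time-one map $\Phi_f$ is therefore a diffeomorphism which carries $f\mu$ to $\mu$. This construction is due to Moser [15]. It involves no coordinates, commutes with isometries, and depends smoothly on any parameters on which $f$ depends smoothly.

Thus any test of uniformity gives a test of the simple hypothesis $f$. For example, one may apply to $u_i=\Phi_f(x_i)$ the Sobolev statistic
$$T_k=\frac1k\Big\|\sum_{i=1}^k\mathbf t(u_i)\Big\|^2,\qquad \mathbf t=\sum_{j\ge1}a_j\mathbf t_j,$$
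where $\mathbf t_j$ is the canonical map of $M$ into the $j$th eigenspace of the Laplacian. This test is consistent against all alternatives when no $a_j$ is zero [4].

Throughout, $Qg=\int g\,dQ$, $\|P-Q\|$ is the total variation distance, and $\chi^2(Q,P)=\int(dQ/dP-1)^2dP$, taken to be infinite unless $Q\ll P$. The open complex polydisc $\{\max_i|z_i|<\lambda\}$ is denoted by $D_\lambda$. Transformations may use auxiliary randomization. The positive constants $c$ and $C$ may change from line to line.

**3. Tests of goodness of fit from tests of uniformity.**

3.1. *Residual distributions.* Let $\Theta$ be a $p$-dimensional real-analytic manifold, equipped with a metric that induces its topology. Call a family $\{P_\theta:\theta\in\Theta\}$ *analytic* if each $\tau\in\Theta$ has a chart in which $(dP_\theta/dP_\tau)(x)$ extends holomorphically in $\theta$ to a polydisc about $\tau$, and is bounded there uniformly in $x$. Call a family on $M$ *regular analytic* if, in addition,

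- it has positive densities $f(x;\theta)$ with respect to $\mu$, smooth in $(x,\theta)$;
- it is identifiable and has nonsingular Fisher information.

The null hypothesis is that the data come from $P_\theta$ for some $\theta$ in a given compact set $\Theta_0\subset\Theta$. Write $s_\tau$ for the score at $\tau$, and $\Phi_\tau$ for the map of Section 2 determined by $f(\cdot;\tau)$.

For any distribution $Q$ on $M$ and $\tau,\theta\in\Theta$, put
$$Q_{\tau,\theta}(dx)=\frac1Z\,\frac{f(x;\tau)}{f(x;\theta)}\,Q(dx),$$
where $Z$ is the normalizing constant. The *residual distribution* $R(Q;\tau,\theta)$ is the image of $Q_{\tau,\theta}$ under $\Phi_\tau$. If $Q$ has density $q$, the residual distribution has density
$$(3.1)\qquad \frac1Z\,\frac{q}{f(\cdot;\theta)}\circ\Phi_\tau^{-1}.$$
It is uniform if and only if $Q=P_\theta$. The weighting is that of [6]. Here, however, $\theta$ will be a function of the unknown $Q$ rather than an estimate. The main result says that one can nevertheless sample from the residual distribution.

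THEOREM 1 (Reduction to uniformity). *Let the model be regular analytic and let $0<\varepsilon<1$. There are constants $c,C,\delta>0$ and, for each $n$, a transformation*
$$(x_1,\dots,x_n)\mapsto(u_1,\dots,u_k),\qquad k=\lfloor(1-\varepsilon)n\rfloor,$$
*with the following property. For every distribution $Q$ on $M$ there is a finite set $\Lambda(Q)\subset\Theta_0\times\Theta$, not depending on $n$, such that under $Q^n$ the law of $(u_1,\dots,u_k)$ is within $Ce^{-cn}$ in total variation of a mixture of the laws*
$$R(Q;\tau,\theta)^k,\qquad(\tau,\theta)\in\Lambda(Q).$$
*For each such pair, the distribution $R=R(Q;\tau,\theta)$ satisfies the following.*

(i) *If $Q=P_{\theta_0}$ with $\theta_0\in\Theta_0$, then $\theta=\theta_0$ and $R=\mu$.*

(ii) *For every $Q$,*
$$\|R-\mu\|\ge(1-\varepsilon)\|Q-P_\theta\|,\qquad \chi^2(R,\mu)\ge(1-\varepsilon)\chi^2(Q,P_\theta).$$

(iii) *If $\|Q-P_{\theta_0}\|\le\delta$ for some $\theta_0\in\Theta_0$, then $\tau$ and $\theta$ lie within $\varepsilon$ of $\theta_0$, and $P_\theta s_\tau=Qs_\tau$.*

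The proof is given in Sections 3.2 and 3.3.

REMARK 1. Apply any test of uniformity of size $\alpha$ to $u_1,\dots,u_k$. Its rejection probability is within $Ce^{-cn}$ of $\alpha$ throughout the null hypothesis. Its power against $Q$ is at least its smallest power against the residual distributions, less $Ce^{-cn}$. No condition is placed on the test, which may be a Sobolev, data-driven, spacings or nearest-neighbour test, and its existing critical values apply unchanged. By (3.1), the residual density is as smooth as the density of $Q$.

REMARK 2. Suppose that the model and the null hypothesis are invariant under a compact group $G$ of isometries. Draw $g$ from the Haar distribution on $G$, transform $gx_1,\dots,gx_n$, and apply $g^{-1}$ to the output. The resulting transformation commutes with $G$ in distribution. Properties (i) and (ii) persist, although the mixture need no longer be finite.

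REMARK 3. The distances in (ii) are from the family indexed by $\Theta$, which may be larger than $\Theta_0$. Singular points, such as mixtures with coincident components, are not covered. The constants $c$ and $C$ are not explicit, and the construction has not been tuned for small samples.

3.2. *Exact simulation.* A *procedure* reads independent observations one at a time, and stops with an output. Its *cost* $N$ is the number of observations read. It is *fast* on a set of distributions if $\Pr(N>j)\le Ce^{-cj}$ uniformly on that set. Two consequences of Wald's identity and Chernoff's bound will be used repeatedly.

(a) Suppose that a procedure makes calls to procedures which are fast with common constants, and that the number of calls has a geometric tail. Then it is fast. Its mean cost is at most the mean number of calls times the largest mean cost of a call.

(b) If a fast procedure has mean cost at most $b$, and $b'>b$, then the probability that $l$ independent runs cost more than $b'l$ is at most $e^{-cl}$.

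The following theorem of Nacu and Peres [16] on Bernoulli factories [8] is also needed. *Let $r$ be a real-analytic map from a closed interval in $(0,1)$ into $(0,1)$. There is a procedure which, from tosses of a coin with unknown probability $\pi$ of heads in that interval, produces a toss with probability exactly $r(\pi)$ of heads. For each such $\pi$ its cost has a geometric tail.*

A *sign* is a random variable with values $\pm1$. The next lemma combines this theorem with the usual simulation of power series, in order to control the mean cost.

LEMMA 1. *Let $g_1,\dots,g_d$ be measurable functions with values in $[-1,1]$, and put $z=(Qg_1,\dots,Qg_d)$. Let $0<\lambda\le1\le V$. Let $F$ be holomorphic on $D_\lambda$ and real at real points, with $F(0)=0$ and $|F|\le V$. There is a procedure which, whenever $\max_i|z_i|\le\delta_d\lambda/V$, returns a sign with mean $F(z)$ at mean cost at most $C_dV^2/\lambda^2$. Here $\delta_d,C_d>0$ depend only on $d$. The procedure is fast, with constants depending only on $d$ and an upper bound for $V/\lambda$.*

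PROOF. Put $L=\lceil V/\lambda\rceil$. By Schwarz's lemma, $|F|\le1$ on $D_{1/L}$.

One observation yields a sign with mean $z_i$. Add independent signs of this kind until their sum reaches $\pm L$. By the gambler's ruin formula, the sign of the final sum has mean
$$y_i=\tanh(L\operatorname{artanh}z_i),$$
and $|y_i|\le L|z_i|\le2\delta_d$. The mean number of steps is $Ly_i/z_i\le L^2$, or $L^2$ if $z_i=0$. This procedure is fast, because from any position it stops within $2L$ steps with probability at least $2^{-2L}$.

By the theorem of Nacu and Peres, signs with mean $y$, where $|y|\le1/(16d)$, can be turned into a sign with mean $8dy$. The number of signs used has a geometric tail when $y=0$. The likelihood ratio of $j$ signs with mean $y$ to $j$ fair signs is at most $(1+|y|)^j$. So the tail is uniformly geometric for $|y|\le2\delta_d$, provided that $\delta_d$ is small. Thus signs with mean $w_i=8dy_i$ are available from a fast procedure, at mean cost at most a constant depending on $d$ times $L^2$.

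Now $z_i=\zeta(w_i)$, where
$$\zeta(w)=\tanh\{L^{-1}\operatorname{artanh}(w/8d)\}.$$
For complex $|w|\le4d$ we have $|\zeta(w)|\le\tan(L^{-1}\operatorname{artanh}\frac12)<1/L$. By Cauchy's inequalities,
$$F(\zeta(w_1),\dots,\zeta(w_d))=\sum_{j\ne0}F_jw^j,\qquad |F_j|\le(4d)^{-|j|},$$
where $j$ runs over multi-indices and the $F_j$ are real. Hence $\sum_{|j|=l}|F_j|\le4^{-l}$.

Choose $j$ with probability $|F_j|$, and return $\operatorname{sign}(F_j)$ times the product of $|j|$ independent signs, of which $j_i$ have mean $w_i$. With the remaining probability, return a fair sign. The output has mean $F(z)$, and (a) gives the assertions about cost. $\square$

THEOREM 2 (Conversion of samples). *Let $\{P_\theta\}$ and $\{\tilde P_\theta\}$ be analytic families on standard Borel spaces, with Fisher informations $J$ and $\tilde J$ at $\tau$. Suppose that $J$ is nonsingular, that $J-\rho\tilde J$ is nonnegative definite, and that $0<\rho'<\rho$. Then there are a neighbourhood of $\tau$ and transformations, not depending on $\theta$, which take $P_\theta^n$ to within $Ce^{-cn}$ of $\tilde P_\theta^{\lfloor\rho'n\rfloor}$ for all $\theta$ in that neighbourhood.*

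PROOF. Let $d$ be the dimension of $\theta$. Let $g$ be a nonzero multiple of the score of $\{P_\theta\}$ at $\tau$, with values in $[-1,1]^d$. Since $J$ is nonsingular, $z=P_\theta g$ is an analytic chart, with $z=0$ at $\tau$. Work in this chart. Let $\ell(x;z)$ and $\tilde\ell(y;z)$ be the densities with respect to $P_\tau$ and $\tilde P_\tau$, and let $\sigma$ and $\tilde\sigma$ be their gradients at $0$.

*Step 1: approximate conversion of a block.* For large $m$, put $l=\lfloor\rho m\rfloor$. Let $X\sim P_\tau^m$ and $Y\sim\tilde P_\tau^l$, and let $W\sim N(0,J-\rho\tilde J)$ be independent of $Y$. Put
$$S=m^{-1/2}\sum_{i=1}^m\sigma(X_i),\qquad\tilde S=m^{-1/2}\sum_{i=1}^l\tilde\sigma(Y_i).$$
Both $S$ and $\tilde S+W$ converge in law to $N(0,J)$. So $X$ can be coupled with $(Y,W)$ in such a way that $S-\tilde S-W\to0$ in probability as $m\to\infty$.

For complex $h$ with $\max_i|h_i|\le2$, put
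$$L(h)=\prod_{i=1}^m\ell(X_i;h/\sqrt m),\qquad\tilde L(h)=\prod_{i=1}^l\tilde\ell(Y_i;h/\sqrt m).$$
The identities $E\ell=E\tilde\ell=1$ hold also for complex $z$. Taylor expansion and the law of large numbers therefore give
$$L(h)=\exp\{h^\top S-\tfrac12h^\top Jh+o_P(1)\},\qquad \tilde L(h)=\exp\{h^\top\tilde S-\tfrac\rho2h^\top\tilde Jh+o_P(1)\}.$$
Consequently, for each $h$,
$$(3.2)\qquad L(h)-\tilde L(h)\exp\{h^\top W-\tfrac12h^\top(J-\rho\tilde J)h\}\to0$$
in probability. Moreover, $E|\ell|^4$ and $E|\tilde\ell|^4$ are $1+O(|z|^2)$. So both terms in (3.2) have fourth moments bounded uniformly in $m$ and $h$, and the convergence holds in $L^2$. The exponential factor has mean $1$ and is independent of $Y$. Conditioning on $Y$ shows that
$$\Delta(Y;h)=\tilde L(h)-E\{L(h)\mid Y\}$$
tends to $0$ in $L^2$ for each $h$, and is bounded in $L^2$ uniformly in $h$.

Using a regular conditional distribution, take $\Delta(y;\cdot)$ to be holomorphic for every $y$. By Cauchy's formula, its supremum on $D_1$ is at most $2^d$ times the average of its modulus over the torus $|h_1|=\dots=|h_d|=2$. The same applies to $\tilde L-1$. Dominated convergence now gives numbers $\eta_m\in(0,1)$, tending to $0$, such that
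$$(3.3)\qquad E\sup_{D_1}|\Delta|^2\le\eta_m^2,\qquad E\sup_{D_1}|\tilde L-1|^2\le C,$$
where $C$ does not depend on $m$.

Let $K$ be the conditional law of $Y$ given $X$ in this coupling. When $K$ is applied to $m$ observations from $P_\theta$, its output has density $\tilde L-\Delta$ with respect to $\tilde P_\tau^l$, where $h=\sqrt m\,z$.

*Step 2: exact conversion of a block.* Write $\eta=\eta_m$ and define
$$B(y;z)=\tilde L-1+\frac{1-\eta}{\eta}\Delta,\qquad h=\sqrt m\,z.$$
This function has mean $0$ under $\tilde P_\tau^l$, vanishes at $z=0$, is real for real $z$, and satisfies
$$(3.4)\qquad(1-\eta)(\tilde L-\Delta)+\eta(1+B)=\tilde L.$$
Let $V(y)$ be the larger of $1$ and the supremum of $|B(y;\cdot)|$ on $D_{1/\sqrt m}$. By (3.3), $EV(Y)^2$ is bounded independently of $m$. For fixed $m$, the function $V$ is bounded.

Thus Lemma 1 applies for all $y$, on one neighbourhood of $z=0$ which depends on $m$. It supplies a sign with mean $B(y;z)$ at mean cost at most $C_dmV(y)^2$. Draw $y$ from the known law $\tilde P_\tau^l$, keep it if this sign is positive, and otherwise start again. Each attempt succeeds with probability $1/2$, and the value kept has density $1+B$. By (a), this procedure is fast and has mean cost at most $C_0m$, where $C_0$ does not depend on $m$.

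Use this procedure with probability $\eta$, and use $K$ with probability $1-\eta$. By (3.4), the output has exactly the law $\tilde P_\theta^l$. The mean cost is at most $m(1+C_0\eta_m)$.

*Step 3: many blocks.* Fix $m$ so large that $\rho'm(1+C_0\eta_m)<l$, and run the procedure of Step 2 independently $\lceil\rho'n/l\rceil$ times. By (b), the probability that more than $n$ observations are needed is at most $Ce^{-cn}$. In that event return an arbitrary output. $\square$

REMARK 4. The rate in Theorem 2 is optimal. The Hellinger affinity between $P_\tau^n$ and $P^n_{\tau+v/\sqrt n}$ tends to $\exp(-v^\top Jv/8)$, and transformations do not decrease affinity. So the error cannot tend to $0$ uniformly near $\tau$ unless $J-\rho'\tilde J$ is nonnegative definite. Conversion with error $o(1)$ belongs to Le Cam's theory [11], on which Step 1 is based, and very accurate conversions between particular families are given in [13]. The new point is the exact correction in Step 2, whose cost is negligible because it is rarely used. For coins, the mean cost per output comes arbitrarily close to the Cramér–Rao lower bound for Bernoulli factories (see [14]).

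3.3. *Construction of the transformation.* Fix $\tau\in\Theta_0$, and choose a chart in which the components of $s=s_\tau$ lie in $[-\frac12,\frac12]$. Let $I=P_\tau(ss^\top)$. The map $\theta\mapsto P_\theta s$ vanishes at $\tau$ and has derivative $I$ there, so it has an analytic local inverse $z\mapsto\theta(z)$. When $Qs$ is small, define $\theta_\tau(Q)=\theta(Qs)$.

LEMMA 2. *Let $0<\varepsilon<1$. There is a finite set $\mathcal G$ of measurable functions with values in $[-1,1]$ such that, for all $Q$ with $\max_{g\in\mathcal G}|(Q-P_\tau)g|$ below some positive constant, one and the same transformation takes $Q^n$ to within $Ce^{-cn}$ of*
$$(Q_{\tau,\theta_\tau(Q)})^{\lfloor(1-\varepsilon)n\rfloor}.$$

PROOF. The required weight is $w(x;Qs)$, where
$$w(x;z)=f(x;\tau)/f(x;\theta(z)).$$
Choose $\lambda\le1$ so that, on $M\times D_{3\lambda}$, the function $w$ is continuous, holomorphic in $z$ and of modulus at least $\frac12$. Note that $w(x;0)=1$ and $\partial_zw(x;0)=-I^{-1}s(x)$. The weight will be split into a part which is constant on small cells, handled by Theorem 2, and a part which is close to $1$, handled by rejection.

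*Step 1: the cells.* Choose $\gamma>0$ with $2\gamma\le\varepsilon/4$ and $2\gamma C_{2p}/\lambda^2\le\varepsilon/8$, where $C_{2p}$ is the constant of Lemma 1. Partition $M$ into finitely many cells $A_a$ of positive measure, and choose points $x_a\in A_a$. For $x\in A_a$ and $0<\kappa<1$, put $\bar s(x)=s(x_a)$ and
$$F_x(\bar z,z')=\frac{w(x;\bar z+\kappa z')}{w(x_a;\bar z)}-1.$$
By uniform continuity, $\kappa$ and then the diameters of the cells can be taken so small that:

- $|F_x|\le\gamma$ on $D_\lambda\subset\mathbb C^{2p}$, for all $x$;
- the components of $s-\bar s$ lie in $[-\kappa/2,\kappa/2]$;
- the eigenvalues of $I^{-1}\operatorname{var}_{P_\tau}(\bar s)$ are at most $2$.

Put
$$\bar z=(Q-P_\tau)\bar s,\qquad z'=(Q-P_\tau)(s-\bar s)/\kappa,$$
so that $Qs=\bar z+\kappa z'$. The components of $\bar z$ and $z'$ are expectations under $Q$ of $2p$ known functions with values in $[-1,1]$. Let $\mathcal G$ consist of these functions and the indicators of the cells. Set aside $\lfloor\varepsilon n/4\rfloor$ observations as a reserve, and let $n_1$ be the number remaining.

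*Step 2: reweighting the cells.* Let $q_a=Q(A_a)$ and $q^0_a=P_\tau(A_a)$. Since $\bar z$ is a linear function of $q-q^0$, the formula
$$r_a(q)=\frac{q_aw(x_a;\bar z)}{\sum_bq_bw(x_b;\bar z)}$$
defines an analytic map of probability vectors near $q^0$, with $r(q^0)=q^0$.

Write a perturbation of $q^0$ as $q^0(1+\xi)$, with $\xi$ in the mean-zero subspace of $L^2(q^0)$. The Fisher information form is the squared norm of $\xi$. With $s^\circ=\bar s-P_\tau\bar s$, the derivative of $r$ at $q^0$ is
$$\xi\mapsto\xi-s^{\circ\top}I^{-1}P_\tau(s^\circ\xi).$$
The operator subtracted here is symmetric and nonnegative, and its nonzero eigenvalues are those of $I^{-1}\operatorname{var}_{P_\tau}(\bar s)$. So the derivative has norm at most $1$, and Theorem 2 applies with $\rho=1$. It converts the cell labels of the $n_1$ observations into $k_1=\lfloor(1-\varepsilon/4)n_1\rfloor$ new labels, whose law is within $Ce^{-cn}$ of $r(q)^{k_1}$.

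Replace each new label by the first unused observation in the corresponding cell. For $q$ near $q^0$ we have $(1-\varepsilon/4)r_a(q)\le(1-\varepsilon/8)q_a$. By Hoeffding's inequality, the probability that any cell is exhausted is at most $Ce^{-cn}$.

The successive observations in cell $A_a$ may be regarded as an initial segment of an infinite sample from $Q(\cdot\mid A_a)$. These infinite samples are independent of each other and of all the labels, old and new. Hence, up to an error $Ce^{-cn}$, the result is a sample of size $k_1$ from the distribution which on $A_a$ is proportional to
$$(3.5)\qquad w(x_a;\bar z)\,Q(dx).$$

*Step 3: reweighting within the cells.* Treat each point $x$ of this sample as follows. With probability $1-2\gamma$, keep it. With probability $2\gamma$, use Lemma 1 on unused reserve observations to generate a sign with mean $(1-\gamma)F_x(\bar z,z')/\gamma$, and keep $x$ if the sign is positive. Lemma 1 applies with $d=2p$ and $V=1$, uniformly in $x$.

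The probability of keeping $x$ is
$$(1-\gamma)\{1+F_x(\bar z,z')\}\ge1-2\gamma\ge1-\varepsilon/4.$$
By (3.5), the points kept are independent, with law proportional to $w(x;Qs)Q(dx)$. The mean cost per point is at most $\varepsilon/8$. By (b), the reserve suffices except with probability $Ce^{-cn}$. Since $(1-\varepsilon/4)^3>1-\varepsilon$, at least $(1-\varepsilon)n$ points are kept, again except with probability $Ce^{-cn}$. Return the first $\lfloor(1-\varepsilon)n\rfloor$ of them. $\square$

PROOF OF THEOREM 1. For each $\tau\in\Theta_0$, apply Lemma 2 with $\varepsilon/2$ in place of $\varepsilon$, obtaining a set $\mathcal G_\tau$. Put
$$d_\tau(Q)=\max_{g\in\mathcal G_\tau}|(Q-P_\tau)g|/\delta_\tau.$$
By enlarging $\mathcal G_\tau$ and choosing $\delta_\tau>0$ small, the following can be arranged whenever $d_\tau(Q)\le5$:

1. the conclusion of Lemma 2 holds;
2. $\theta=\theta_\tau(Q)$ lies within $\varepsilon/2$ of $\tau$, and $|\log\{f(x;\tau)/f(x;\theta)\}|\le\varepsilon/4$ for all $x$;
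3. if $Q=P_{\theta_0}$ with $\theta_0\in\Theta_0$, then $\theta_\tau(Q)=\theta_0$.

For the third property, remove from $\Theta_0$ a small open neighbourhood of $\tau$. What remains is compact. By identifiability, finitely many continuous functions separate its distributions from $P_\tau$ by a positive margin, and these functions are added to $\mathcal G_\tau$.

By compactness, there are $\tau_1,\dots,\tau_H\in\Theta_0$ such that each null distribution has $d_{\tau_j}<1$ for some $j$. Put $\delta=\frac12\min_j\delta_{\tau_j}$.

Use the first $\lfloor\varepsilon n/2\rfloor$ observations as a pilot sample, with empirical distribution $\hat Q$.

- If $d_{\tau_j}(\hat Q)\le3$ for some $j$, let $\tau$ be the first such $\tau_j$. Apply the transformation of Lemma 2 to the remaining observations, and then apply $\Phi_\tau$ to each point.
- If there is no such $j$, apply $\Phi_{\tau_1}$ directly to the remaining observations.

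In either case at least $k$ points result, and the first $k$ are returned.

By Hoeffding's inequality, whatever $Q$ may be, the event
$$|d_{\tau_j}(\hat Q)-d_{\tau_j}(Q)|\le1\quad\text{for all }j$$
has probability at least $1-Ce^{-cn}$. On this event, in the first case $d_\tau(Q)\le4$. So, conditionally on the pilot sample, the output is within $Ce^{-cn}$ of $R(Q;\tau,\theta_\tau(Q))^k$. In the second case the output has law $R(Q;\tau_1,\tau_1)^k$. The second case cannot occur on this event if $Q$ is within $\delta$ of a null distribution, for then $d_{\tau_j}(Q)\le2$ for some $j$.

Accordingly, let $\Lambda(Q)$ consist of the pairs $(\tau_j,\theta_{\tau_j}(Q))$ with $d_{\tau_j}(Q)\le4$, together with $(\tau_1,\tau_1)$ if $Q$ is not within $\delta$ of a null distribution. This proves the assertion about the mixture. Property 3 gives (i). Under the hypothesis of (iii), every $(\tau,\theta)\in\Lambda(Q)$ has $d_\tau(P_{\theta_0})\le5$, so that properties 2 and 3 give (iii).

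It remains to prove (ii). Put $\eta=\varepsilon/4$ and $w=f(\cdot;\tau)/f(\cdot;\theta)$. Then $w$ and $Z=Qw$ lie in $[e^{-\eta},e^\eta]$. The bijection $\Phi_\tau$ preserves both distances, so it is enough to compare $Q_{\tau,\theta}$ with $P_\tau$. Now
$$Q_{\tau,\theta}-P_\tau=\frac wZ(Q-ZP_\theta),\qquad |Z-1|=|(Q-P_\theta)(w-1)|\le2(e^\eta-1)\|Q-P_\theta\|.$$
Therefore
$$\|R-\mu\|\ge e^{-2\eta}(2-e^\eta)\|Q-P_\theta\|\ge(1-4\eta)\|Q-P_\theta\|.$$
If $Q$ has a density $q$, then
$$\chi^2(R,\mu)=Z^{-2}\operatorname{var}_{P_\tau}\{q/f(\cdot;\theta)\}\ge e^{-3\eta}\operatorname{var}_{P_\theta}\{q/f(\cdot;\theta)\}\ge(1-4\eta)\chi^2(Q,P_\theta).$$
Otherwise both $\chi^2$ distances are infinite. $\square$

3.4. *Consistency, efficiency and optimality.* Since $\Lambda(Q)$ is finite and does not depend on $n$, Theorem 1 has an immediate consequence. If a test of uniformity is consistent against all alternatives, then the corresponding test of goodness of fit is consistent against every $Q$ outside $\{P_\theta:\theta\in\Theta\}$.

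Letting $\varepsilon$ tend to $0$ slowly removes the loss of efficiency altogether. For $\theta_0\in\Theta_0$ and a continuous function $g$ with $P_{\theta_0}g=0$, let $g^\perp$ be the residual of $g$ after orthogonal projection in $L^2(P_{\theta_0})$ onto the components of $s_{\theta_0}$.

THEOREM 3 (Efficiency). *Let $r_n=o(n)$. There are transformations, with output size $k=n-o(n)$, such that:*

(i) *For all large $n$, the output is within $e^{-r_n}$ of $\mu^k$ throughout the null hypothesis.*

(ii) *For all $\theta_0$ and $g$ as above, under $Q_n=(1+g/\sqrt n)P_{\theta_0}$ the output is within $o(1)$ in total variation of a random sample from the density*
$$1+n^{-1/2}\,g^\perp\circ\Phi_{\theta_0}^{-1}.$$

PROOF. Use Theorem 1 with $\varepsilon=\varepsilon_n$ tending to $0$ so slowly that, for large $n$, the error bound is at most $\min(e^{-r_n},\varepsilon_n)$ and $\delta\ge n^{-1/3}$. This gives (i).

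Take any pairs $(\tau_n,\theta_n)\in\Lambda(Q_n)$. By Theorem 1(iii), both entries tend to $\theta_0$, and
$$(P_{\theta_n}-P_{\theta_0})s_{\tau_n}=n^{-1/2}P_{\theta_0}(gs_{\tau_n}).$$
In a chart about $\theta_0$, the left side is $\{I+o(1)\}(\theta_n-\theta_0)$, where $I$ is the information at $\theta_0$. Hence $\sqrt n(\theta_n-\theta_0)\to I^{-1}P_{\theta_0}(gs_{\theta_0})$. It follows that, uniformly on $M$,
$$dQ_n/dP_{\theta_n}=1+n^{-1/2}g^\perp+o(n^{-1/2}).$$
Integration against $P_{\tau_n}$ gives $Z=1+o(n^{-1/2})$. Also $\Phi_{\tau_n}^{-1}\to\Phi_{\theta_0}^{-1}$ uniformly. So the density (3.1) differs from that in (ii) by $o(n^{-1/2})$ uniformly. The squared Hellinger distance between the two is $o(1/n)$, which proves (ii). $\square$

If $\theta_0$ is interior to $\Theta_0$, no test can do better. Indeed, the log likelihood ratio of $Q_n^n$ to the nearest null distribution is asymptotically normal with variance $P_{\theta_0}(g^\perp)^2$, and the same holds for the two laws of the output in Theorem 3.

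The final result shows that the error in Theorem 1 cannot in general be made zero, or smaller than exponential.

THEOREM 4 (Optimality of the exponential order). *Let $\omega_n\to\infty$ and $0<\alpha<1$. There are a regular analytic model with $\Theta_0=[-1,1]$, a smooth function $\varphi$ of mean zero which is not proportional to any $\partial f(\cdot;\theta)/\partial\theta$, and a sequence $n_l\to\infty$ with the following property. Suppose that tests based on $n=n_l$ observations have rejection probability within $\exp(-n\omega_n)$ of $\alpha$ at every $\theta\in\Theta_0$. Then, for all $\theta\in\Theta_0$ and all real $t$, their power against $f(\cdot;\theta)+t\varphi/\sqrt n$ tends to $\alpha$.*

PROOF. Let $\psi$ and $\varphi$ be linearly independent smooth functions of mean zero, bounded by $\frac14$. Put $\nu_0=1$. Choose $n_1<n_2<\cdots$ recursively so that $\omega_{n_l}\ge3l\nu_{l-1}$, and put $\nu_l=3n_l\nu_{l-1}$. Define
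$$\gamma=\sum_{l\ge1}e^{-\nu_l}T_{\nu_l},\qquad f(\cdot;\theta)=1+\theta\psi+\gamma(\theta)\varphi,$$
where $T_\nu$ now denotes the Chebyshev polynomial of degree $\nu$. Since $|T_\nu|\le e^{\nu/2}$ on a fixed complex neighbourhood of $[-1,1]$, the model is regular analytic on a slightly larger interval. Let $\gamma_l$ be the $l$th partial sum of $\gamma$.

Fix $l$, and write $n=n_l$ and $\nu=\nu_l$. The power $\beta(a,b)$ of the test against $1+a\psi+b\varphi$ is a polynomial of degree at most $n$, and $|\partial\beta/\partial b|\le n$ on $[-1,1]^2$. We have $n\omega_n\ge l\nu$, $\nu\ge3n$ and $\nu_{l+1}\ge(l+2)\nu$. So, for $\theta\in[-1,1]$,
$$(3.6)\qquad|\beta(\theta,\gamma_l(\theta))-\alpha|\le e^{-l\nu}+2ne^{-\nu_{l+1}}\le2e^{-l\nu}.$$
The trigonometric polynomial
$$G(u,v)=\beta(\cos u,\ \gamma_{l-1}(\cos u)+e^{-\nu}\cos v)-\alpha$$
has degree at most $\nu/3$ in $u$ and at most $n$ in $v$. Its frequencies $(i,j)$ therefore give distinct frequencies $i+j\nu$ of $G(u,\nu u)$. The latter function is bounded by (3.6). Hence each of the at most $\nu^2$ Fourier coefficients of $G$ is at most $2e^{-l\nu}$ in modulus, and $|G|\le2\nu^2e^{-l\nu}$.

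Thus $\beta(\theta,\cdot)-\alpha$ obeys this bound on the interval with centre $\gamma_{l-1}(\theta)$ and half-length $e^{-\nu}$. By Markov's inequality for polynomials, its $j$th derivative at the centre is at most $2\nu^2(n^2e^\nu)^je^{-l\nu}$ in modulus. For fixed $j$, this tends to $0$ as $l\to\infty$.

Consequently every Taylor coefficient at $0$ of
$$H_l(t)=\beta(\theta,\gamma_{l-1}(\theta)+t/\sqrt n)-\alpha$$
tends to $0$. Put $f_*=1+\theta\psi+\gamma_{l-1}(\theta)\varphi\ge\frac12$. For complex $t$, the Cauchy–Schwarz inequality gives
$$|H_l(t)+\alpha|\le\Big(1+\frac{|t|^2}n\int\frac{\varphi^2}{f_*}\,d\mu\Big)^{n/2}\le e^{|t|^2/16}.$$
So $H_l\to0$ locally uniformly. Since $\sqrt n\,|\gamma(\theta)-\gamma_{l-1}(\theta)|\to0$, the result follows. $\square$

For these same alternatives, Theorem 3 provides tests with limiting power above $\alpha$ when $t\ne0$, and with error in size at most $e^{-r_n}$ for any prescribed $r_n=o(n)$.

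**4. The rotation group $SO(3)$.** The model fitted in [6] to vectorcardiogram data has densities
$$f(\mathbf X;\mathbf A,\kappa)\propto\exp\{\kappa\operatorname{tr}(\mathbf A^\top\mathbf X)\},\qquad\mathbf A\in SO(3),\ \kappa>0.$$
It is a four-dimensional analytic submanifold of the nine-dimensional exponential family of matrix Fisher distributions, and so it is regular analytic. Invariance under rotations removes $\mathbf A$ but not $\kappa$. Exact tests conditional on the sufficient statistic $\bar{\mathbf X}$ have power equal to their size against every matrix Fisher distribution, and so cannot detect unequal concentrations about different axes.

By symmetry, the map of Section 2 is explicit for this model. It keeps the axis of $\mathbf A^\top\mathbf X$ and replaces the rotation angle $\omega$ by the angle $\tilde\omega\in[0,\pi]$ for which
$$\frac{\tilde\omega-\sin\tilde\omega}{\pi}=\frac{\int_0^\omega e^{2\kappa\cos t}(1-\cos t)\,dt}{\int_0^\pi e^{2\kappa\cos t}(1-\cos t)\,dt}.$$

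Take $\Theta_0=SO(3)\times[\kappa_1,\kappa_2]$ with $0<\kappa_1<\kappa_2$, and let $\mathbf U_1,\dots,\mathbf U_k$ be the output of Theorem 1. Under the null hypothesis, the Rayleigh statistic $3k\operatorname{tr}(\bar{\mathbf U}^\top\bar{\mathbf U})$ and Prentice's [18] version of Giné's statistic have their ordinary finite-sample distributions under uniformity, to within $Ce^{-cn}$, for all $\mathbf A$ and all $\kappa\in[\kappa_1,\kappa_2]$. In particular, the first is asymptotically $\chi^2_9$, with no correction for the four estimated parameters. The second gives a test which is consistent against every distribution outside the model, including the matrix Fisher alternatives that the conditional tests cannot detect.
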